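\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{paralist,anysize}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Universality of Cohen--Macaulay line configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every connected graph is, up to an additive error of $2$ in all distances, the dual graph of an arithmetically Cohen--Macaulay line arrangement in $\PP^9$. This is a large-scale converse to Hartshorne's connectedness theorem for subspace arrangements. It implies that no function of the codimension bounds the diameter of Cohen--Macaulay subspace arrangements, in contrast with the Kalai--Kleitman bound for coordinate ones.

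We also prove that for every $d\ge 1$ and $m \ge 2$ there is an arithmetically Cohen--Macaulay arrangement of $d$-dimensional subspaces of $\PP^{5d+4}$ whose nerve complex has diameter $m$.
\end{abstract}

\section*{Introduction}
In 1962 Hartshorne proved that the dual graph of an arithmetically Cohen--Macaulay scheme is connected \cite{Ha}. How far apart two components can be is a question with an even longer history. For the Stanley--Reisner scheme of a simplicial polytope, the claim that the diameter is at most the codimension is Hirsch's conjecture of 1957, which Santos disproved \cite{Sa}. Whether a polynomial in the codimension suffices is the polynomial Hirsch conjecture.

Stanley--Reisner schemes are unions of coordinate subspaces. Benedetti and Varbaro \cite{BV} proposed to study connectivity and diameter for more general schemes, and especially for arbitrary unions of linear subspaces. Several results indicate that the dual graphs of such arrangements are special:
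\begin{compactitem}
\item[(i)] a Cohen--Macaulay \emph{coordinate} arrangement of codimension $c$ has diameter at most $c^{O(\log c)}$, by the Kalai--Kleitman bound \cite{KK,EHRR},\footnote{Apply the bound to the link of the intersection of two given facets, which has at most $2c$ vertices. See \cite{BM} for recent refinements.} and at most $c$ if its ideal is quadratic \cite{AB};
\item[(ii)] Balinski's theorem on the connectivity of polytopes extends to \emph{all} Gorenstein subspace arrangements, and the Hirsch bound holds for canonically embedded line arrangements in which no three lines are concurrent \cite{BV};
\item[(iii)] some connected graphs are not the dual graph of any line arrangement \cite{BV,BBV}.
\end{compactitem}
Does (i) survive for arbitrary subspace arrangements, perhaps with a worse function of $c$? Benedetti, Di Marca and Varbaro raised a first case of this problem. Having noticed that Schl\"afli's double-six has diameter $3$, they asked whether complete intersection line arrangements in $\PP^3$ attain every diameter \cite[Question 1.7]{BDV}. To our knowledge, Cohen--Macaulay subspace arrangements of unbounded diameter were not known in any fixed codimension. Our main result shows that they exist, and that on a large scale Hartshorne's theorem is the only restriction on their dual graphs.

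\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
For every connected graph $G$ there exist an arithmetically Cohen--Macaulay line arrangement $X\subseteq\PP^9$ and a surjection $\pi$ from the lines of $X$ to the vertices of $G$ such that, for all lines $L,L'$ of $X$,
\[\dist_G(\pi L,\pi L')\ \le\ \dist_{G_X}(L,L')\ \le\ \dist_G(\pi L,\pi L')+2 .\]
\end{introthm}

Some error is unavoidable, because of (iii). The closest earlier result is due to Benedetti, Bolognese and Varbaro \cite{BBV}, who realized every connected graph exactly by an arithmetically Cohen--Macaulay union of rational normal curves. There the components are not linear, and the ambient dimension grows with the graph. It also matters that our arrangements are reduced: non-reduced complete intersections supported on subspace arrangements were already known to escape (ii), since their dual graph can be a path \cite[Example 5.10]{BV}.

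Theorem \ref{thm:A} has the following immediate consequence:

\begin{introcor}[Corollary \ref{cor:nobound}]
For every $c\ge 8$, arithmetically Cohen--Macaulay subspace arrangements of codimension $c$ have dual graphs of unbounded diameter.
\end{introcor}

So any diameter bound for simplicial complexes in terms of the codimension must use more than Cohen--Macaulayness, reducedness and linearity of the components.

In higher dimension one can allow longer steps, and pass from a component to any component that meets it. This is the distance in the \emph{nerve complex}, or \emph{Lyubeznik complex}, studied in \cite{KLZ,BDV}. Even this distance is unbounded:

\begin{introthm}[Theorem \ref{thm:nerve}]
For all $d\ge1$ and $m\ge2$ there is an arithmetically Cohen--Macaulay arrangement of $d$-dimensional subspaces of $\PP^{5d+4}$ whose nerve complex has diameter exactly $m$.
\end{introthm}

For $d=1$ this gives a positive answer to the question of \cite{BDV}, once ``complete intersection in $\PP^3$'' is relaxed to ``arithmetically Cohen--Macaulay in $\PP^9$''. We do not settle the question in its original form.

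All our lines join two fixed disjoint copies of $\PP^4$, so our arrangements can be viewed as finite subsets of $\PP^4\times\PP^4$. This dictionary is standard in the study of points in multiprojective spaces \cite{GV,FM}. In the first section we construct long sequences of finite subsets of $\PP^4$, in which each set determines the earlier ones in low degrees and separates them from the later ones in high degrees. In the second section we glue together joins of these sets.

\subsection*{Notation}
We work over an algebraically closed field $K$ of any characteristic. For $X\subseteq\PP^n$ we write $I(X)$ for the saturated ideal and $R_X$ for the homogeneous coordinate ring. We call $X$ \emph{arithmetically Cohen--Macaulay}, or \emph{ACM}, if $R_X$ is Cohen--Macaulay. A \emph{subspace arrangement} is a reduced finite union of linear subspaces. The \emph{dual graph} $G_X$ has a vertex for each irreducible component of $X$, and an edge for each pair of components meeting in codimension one. The \emph{nerve complex} has the same vertices, and a face for each set of components with a common point. By its diameter we mean that of its $1$-skeleton, which for a line arrangement is $G_X$. Graphs are finite and simple, and $\dist_G$ is the path distance in $G$.

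We set $S=K[x_0,\ldots,x_4]$. We fix coordinates for every point of $\PP^4$, so that forms can be evaluated at points. We use freely two standard facts on a complete intersection $D\subseteq\PP^4$ whose equations have degrees adding up to $s$:
\begin{compactitem}
\item if $\dim D=1$, then $S_j\to H^0(\OO_D(j))$ is onto for all $j$, the dualizing sheaf is $\OO_D(s-5)$, and $H^1(\OO_D(j))=0$ for $j\ge s$;
\item if $\dim D=0$, then any set of points of $D$ imposes independent conditions on forms of degree $s$, and its ideal is generated in degrees $\le s$.
\end{compactitem}

\section{Long chains of points}
We begin with the simplest instance of the behavior that we need.

\begin{example}
Let $\Gamma$ consist of $v$ points on a line, and let $p$ be a further point of that line. A form of degree $<v$ that vanishes on $\Gamma$ must vanish at $p$. A form of degree $\ge v$, instead, can take arbitrary values on $\Gamma\cup\{p\}$.
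\end{example}

We want to repeat this many times with the same threshold $v$. The plan is to draw a curve through $\Gamma$, cut it with a hypersurface of degree $v$, draw a curve through the resulting points, and so on. The difficulty is that the curves grow, and their union must remain small enough for interpolation in degree $v$. We measure its size as follows.

\begin{definition}[Frames]
Let $C^1,\ldots,C^N\subseteq\PP^4$ be nonempty reduced curves, no two with a common component. A \emph{$\delta$-frame} for them is a curve $W$, complete intersection of three forms of degree $\delta$, that contains them and is generically reduced along each of their components.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $\fa\subseteq S$ be an ideal generated by forms of degree $\le\delta$. Suppose that $\fa$ defines a one-dimensional scheme that contains $C^1,\ldots,C^N$ and is generically reduced along them. Then three general forms in $\fa_\delta$ define a $\delta$-frame.
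\end{lemma}

\begin{proof}
The forms in $\fa_\delta$ generate the ideal sheaf of $\fa$. Since $\fa$ has height $3$, three general ones are a regular sequence. On each component of each $C^\sigma$, fix a smooth point of the scheme defined by $\fa$. Three general forms have independent differentials at these points.
\end{proof}

The next two lemmas are known tools. The first is a liaison argument of the kind used by Chardin and Philippon \cite{CP}. The second is Castelnuovo's base-point-free pencil trick.

\begin{lemma}\label{lem:separate}
Suppose that $C^1,\ldots,C^N$ have a $\delta$-frame $W$. For each $\sigma$ there is a form $g_\sigma$ of degree $3\delta$ that vanishes on $C^\tau$ for all $\tau\neq\sigma$, and on no component of $C^\sigma$.
\end{lemma}

\begin{proof}
Let $C$ be an irreducible component of $C^\sigma$. By duality, $\mathcal{H}om(\OO_C,\OO_W(3\delta))\cong\omega_C(5)$, and this sheaf has $5\deg C+p_a(C)-1>0$ independent sections. So there is a nonzero section of $\OO_W(3\delta)$ annihilated by the ideal of $C$. It vanishes off $C$. As $\omega_C$ is torsion-free, it is nonzero at the generic point of $C$, where $W$ is reduced. Lift it to a form, and add up these forms over the components of $C^\sigma$.
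\end{proof}

\begin{lemma}\label{lem:pencil}
Let $D\subseteq\PP^4$ be a complete intersection curve whose equations have degrees adding up to $s$. Let $B$ be an effective Cartier divisor on $D$, possibly zero. Let $\fc\subseteq S$ be an ideal generated by forms of degree $\le c$, with $\fc\,\OO_D=\OO_D(-B)$. Then $\fc_k\to H^0(\OO_D(k)(-B))$ is onto for all $k\ge 2c+s$.
\end{lemma}

\begin{proof}
Two general forms in $\fc_c$ generate the line bundle $\OO_D(c)(-B)$. They give an exact sequence
\[0\to\OO_D(k-2c)(B)\to\OO_D(k-c)^{2}\to\OO_D(k)(-B)\to0 .\]
The $H^1$ of the first term is a quotient of $H^1(\OO_D(k-2c))=0$, and all sections of $\OO_D(k-c)$ come from forms.
\end{proof}

The following lemma is the heart of the construction. Its point is that the new frame has degree of order $\sqrt{v\delta}$. So if $\delta$ is much smaller than $v$, the new degree is also much smaller than $v$.

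\begin{lemma}\label{lem:step}
Let $W$ be a $\delta$-frame for $C^1,\ldots,C^N$. Let $r\ge10$ be an integer and set $v=2Nr^2\delta$. There are pairwise disjoint reduced curves $D^1,\ldots,D^N$ and finite sets $\Gamma^\sigma\subseteq C^\sigma\cap D^\sigma$, the latter avoiding any prescribed finite set, such that:
\begin{compactenum}[\rm (i)]
\item each component $C$ of $C^\sigma$ contains exactly $v\deg C$ points of $\Gamma^\sigma$;
\item the curves $D^1,\ldots,D^N$ have a $10Nr\delta$-frame that contains $W$;
\item if $k\ge v$, and $h_\sigma\in S_k$ vanishes on $\Gamma^\sigma$ for each $\sigma$, then some $h\in I(W)_k$ agrees with $h_\sigma$ on $D^\sigma$ for each $\sigma$.
\end{compactenum}
\end{lemma}

\begin{proof}
Set $M=Nr$ and $\phi=2M\delta$, so that $v=r\phi$. The letters $\alpha,\beta,\gamma$ will range over the $M$ pairs $(\sigma,i)$ with $1\le\sigma\le N$ and $1\le i\le r$. Choose linear combinations $\lambda_\alpha$ of the three equations of $W$, any three of them linearly independent. Thus
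\begin{equation}\label{eq:two}
\text{at a point outside $W$, at most two of the $\lambda_\alpha$ vanish.}
\end{equation}
Let $g_\sigma$ be the forms of Lemma \ref{lem:separate}.

\smallskip\noindent\emph{The construction.}
For one $\alpha=(\sigma,i)$ after the other, we choose two forms $\Phi_\alpha$ and $F_\alpha$. We then set $I_\alpha=(\lambda_\alpha,\Phi_\alpha,F_\alpha)$, and let $D_\alpha$ be the scheme defined by $I_\alpha$.

Let $\Phi_\alpha$ be a general form of degree $\phi$, and set $\Gamma_\alpha=C^\sigma\cap V(\Phi_\alpha)$. This intersection is transversal. It consists of smooth points of $W$, outside $V(g_\sigma)$ and outside the prescribed finite set. Moreover, $V(\Phi_\alpha)$ contains no component of $V(\lambda_\alpha)$, of $W$, or of an earlier $D_\beta$, and it misses the earlier finite sets $W\cap V(\Phi_\beta)$.

The set $\Gamma_\alpha$ lies in the zero-dimensional complete intersection $W\cap V(\Phi_\alpha)$. Hence it imposes independent conditions in degree $3\delta+\phi$, and its ideal is generated in degrees $\le3\delta+\phi\le2\phi$. Let $F_\alpha$ be a general form in $I(\Gamma_\alpha)_{2\phi}$. It is nonzero at any finitely many given points outside $\Gamma_\alpha$, and its differential at each point of $\Gamma_\alpha$ is general. Therefore:
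\begin{compactenum}[(a)]
\item $D_\alpha$ is a complete intersection curve, and $D_\alpha\cap W=\Gamma_\alpha$ as sets;
\item $D_\alpha$ is disjoint from each earlier $D_\beta$, because $D_\alpha\cap D_\beta\subseteq\Gamma_\alpha\cap D_\beta\subseteq\Gamma_\alpha\cap\Gamma_\beta=\emptyset$;
\item at each $p\in\Gamma_\alpha$ and for each $\beta\ne\alpha$, the forms $\lambda_\alpha,\lambda_\beta,\Phi_\alpha,F_\alpha$ have independent differentials. So $D_\alpha$ is smooth at $p$, and $\lambda_\beta$ has a simple zero on $D_\alpha$ at $p$.
\end{compactenum}
Set $\Gamma^\sigma=\bigcup_i\Gamma_{(\sigma,i)}$. Let $D^\sigma$ be the reduced union of those components of $\bigcup_i D_{(\sigma,i)}$ that meet $\Gamma^\sigma$. Item (i) holds by B\'ezout's theorem.

\smallskip\noindent\emph{Proof of \rm(ii).}
Consider the ideals
\[\fc_\alpha=\sum_{\beta\ne\alpha}\Big(\prod_{\gamma\ne\alpha,\beta}\lambda_\gamma\Big)I_\beta
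\qquad\text{and}\qquad \fa=\sum_\alpha I_\alpha\fc_\alpha .\]
The ideal $\fc_\alpha$ is generated in degrees $\le(M-2)\delta+2\phi\le3\phi$. It is contained in $I(W)$, and in $I_\beta$ for every $\beta\ne\alpha$. By \eqref{eq:two} and (b), it is the unit ideal at each point of $D_\alpha\setminus W$. Together with (a), (b) and (c), this gives
\begin{equation}\label{eq:c}
\fc_\alpha\,\OO_{D_\alpha}=\OO_{D_\alpha}\big(-(M-2)\Gamma_\alpha\big).
\end{equation}
The ideal $\fa$ is generated in degrees $\le5\phi=10Nr\delta$, and it is contained in $I(W)$ and in every $I_\alpha$. Let $p$ be a point outside $W\cup\bigcup_\alpha D_\alpha$. By \eqref{eq:two} we can find $\alpha\ne\beta$ with $\lambda_\gamma(p)\ne0$ for all $\gamma\neq\alpha,\beta$, so $\fa$ does not vanish at $p$. Hence $\fa$ defines a one-dimensional scheme containing $W$. At the points of $D_\alpha\setminus W$ this scheme coincides with $D_\alpha$, so by (c) it is generically reduced along every $D^\sigma$. Now apply Lemma \ref{lem:frame}.

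\smallskip\noindent\emph{Proof of \rm(iii).}
Fix $k\ge v$. For $\mu\ge1$, set
\[E_\mu=\bigoplus_\alpha H^0\big(\OO_{D_\alpha}(k)(-\mu\Gamma_\alpha)\big).\]
Let $U\subseteq E_1$ be the image of $I(W)_k$. The forms $h_\sigma$ define an element of $E_1$, so it suffices to show that $U=E_1$.

We have $k\ge10\phi\ge2\cdot3\phi+(\delta+3\phi)$. By \eqref{eq:c} and Lemma \ref{lem:pencil}, the space $(\fc_\alpha)_k$ maps onto the summand of $E_{M-2}$ indexed by $\alpha$. It restricts to zero on all the other $D_\beta$. Hence $E_{M-2}\subseteq U$.

It remains to prove that $E_\mu\subseteq U+E_{\mu+1}$ for $1\le\mu\le M-3$. An element of $E_\mu/E_{\mu+1}$ is determined by its coefficients of order $\mu$ at the points of $\bigcup_\alpha\Gamma_\alpha$. So, given $\alpha=(\sigma,i)$ and $p\in\Gamma_\alpha$, we only need a form in $I(W)_k$ whose restriction to $\bigcup_\gamma D_\gamma$ has order exactly $\mu$ at $p$, and order $>\mu$ at all the other points of $\bigcup_\gamma\Gamma_\gamma$.

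Choose $j\ne i$. Choose a form $q$ of degree $3\delta+\phi$ that vanishes on $\Gamma_\alpha\setminus\{p\}$ but not at $p$. Set
\[H=\lambda_{(\sigma,j)}^{\,\mu}\cdot q\cdot g_\sigma\cdot\prod_{l\ne i,j}\Phi_{(\sigma,l)}\ \in\ I(W).\]
On $D_{(\sigma,j)}$ the form $H$ vanishes identically. On each other $D_\gamma$, the first factor has order $\mu$ at the points of $\Gamma_\gamma$. The product of the remaining factors is nonzero at $p$, and it vanishes at all the other points of these sets $\Gamma_\gamma$. So $H$ has the required orders. Finally,
\[\deg H=(\mu+6)\delta+(r-1)\phi\le r\phi\le k .\]
Multiplying $H$ by a power of a linear form that is nonzero at $p$, we reach degree $k$.
\end{proof}

We can now iterate. We build many chains at once, two for each element of a finite set $E$, which later will be the edge set of a graph.

\begin{proposition}\label{prop:chains}
Let $E$ be a nonempty finite set, let $\Sigma$ be a set with a two-to-one map $\sigma\mapsto e(\sigma)$ onto $E$, and let $m\ge1$. There exist an integer $v\geq 1$ and a finite set $\Omega\subseteq\PP^4$, partitioned into single points $p_e$ $(e\in E)$ and nonempty sets $\Gamma_j^\sigma$ $(\sigma\in\Sigma,\ 1\le j\le m)$, such that:
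\begin{compactenum}[\rm (A)]
\item a form of degree $<v$ that vanishes on $\Gamma^\sigma_j$ vanishes on $\{p_{e(\sigma)}\}\cup\Gamma_1^\sigma\cup\ldots\cup\Gamma_j^\sigma$;
\item for each $e$, some form of degree $v$ vanishes on $\Omega\setminus\{p_e\}$ but not at $p_e$;
\item if a form $f$ of degree $k\ge v$ vanishes on $\Gamma_j^\sigma$, then some form of degree $k$ agrees with $f$ on $\Gamma_1^\sigma\cup\ldots\cup\Gamma_j^\sigma$ and vanishes on the rest of $\Omega$.
\end{compactenum}
\end{proposition}

\begin{proof}
Let $N=|\Sigma|=2|E|$. Define integers $r_j$ and $\delta_j$ by
\[r_m=10,\quad r_j=10N\,r_{j+1}^2,\qquad\qquad \delta_1=N,\quad\delta_{j+1}=10N\,r_j\delta_j .\]
Then $r_{j+1}^2\delta_{j+1}=r_j^2\delta_j$, so the number $v=2Nr_j^2\delta_j$ is the same for $j=1,\ldots,m$.

Choose pairwise disjoint conics $Z_e\subseteq\PP^4$, each consisting of two distinct lines through a point $p_e$. Call these lines $C_1^\sigma$, for the two $\sigma$ with $e(\sigma)=e$. Lemma \ref{lem:frame}, applied to $\prod_eI(Z_e)$, gives them a $\delta_1$-frame $W_1$. For $j=1,\ldots,m$, apply Lemma \ref{lem:step} with $r=r_j$ to the curves $C_j^\sigma$ and their $\delta_j$-frame $W_j$, avoiding the $p_e$ and all previously chosen points. We obtain curves $C_{j+1}^\sigma$, a $\delta_{j+1}$-frame $W_{j+1}\supseteq W_j$ for them, and sets
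\[\Gamma_j^\sigma\subseteq C_j^\sigma\cap C_{j+1}^\sigma .\]

By Lemma \ref{lem:step}(i) and B\'ezout's theorem, a form of degree $<v$ that vanishes on $\Gamma_j^\sigma$ vanishes on $C_j^\sigma$. This curve contains $\Gamma_{j-1}^\sigma$, or $p_{e(\sigma)}$ if $j=1$. This proves (A).

Items (B) and (C) each ask for a form of degree $k\ge v$ with certain values on $\Omega$. In both cases, for each $\tau\in\Sigma$ and each $i<m$, the required values on $\Gamma_i^\tau\cup\Gamma_{i+1}^\tau$ are those of a single form $f_i^\tau\in S_k$. Namely, $f_i^\tau=f$ if we are in case (C) with $\tau=\sigma$ and $i<j$, and $f_i^\tau=0$ otherwise. Let $\Omega_i\subseteq W_i$ consist of all the $p_e$ and all the $\Gamma_l^\tau$ with $l\le i$. We show by induction on $i$ that some $t\in S_k$ has the required values on $\Omega_i$.

The set $\Omega_1$ has exactly $v+1$ points on each line $C_1^\tau$, the node of the conic included. So any values on $\Omega_1\cap Z_e$ are those of a section of $\OO_{Z_e}(k)$. Since $k\ge2N+4$, Lemma \ref{lem:pencil} with $B=0$ lifts this section to a form in $\prod_{e'\ne e}I(Z_{e'})$. Adding over $e$ settles the case $i=1$.

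Suppose that $t$ has the required values on $\Omega_i$, with $i<m$. Then $f_i^\tau-t$ vanishes on $\Gamma_i^\tau$ for each $\tau$. By Lemma \ref{lem:step}(iii), some $h\in I(W_i)_k$ agrees with $f_i^\tau-t$ on $C_{i+1}^\tau\supseteq\Gamma_{i+1}^\tau$ for each $\tau$. So $t+h$ has the required values on $\Omega_{i+1}$.
\end{proof}

\section{Connectedness is the only obstruction}
Split the variables of $\PP^{5d+4}$ into $d+1$ groups of five. This gives $d+1$ independent copies of $\PP^4$, which we call \emph{positions} $0,\ldots,d$. Given nonempty finite sets $A_0,\ldots,A_d\subseteq\PP^4$, their \emph{join} $A_0*\cdots*A_d$ is the union of the $d$-dimensional subspaces spanned by one point of $A_i$ in each position $i$. Its coordinate ring is $R_{A_0}\otimes_K\cdots\otimes_KR_{A_d}$, so a join is ACM. Two subspaces of this form meet if and only if they use the same point in some position. We abbreviate $A*\cdots*A$ by $J_d(A)$.

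We will glue joins with the following standard lemma, familiar from the proof that shellable complexes are Cohen--Macaulay.

\begin{lemma}\label{lem:glue}
Let $T$ be a polynomial ring, and let $Y,Z\subseteq\operatorname{Proj}T$ be ACM of dimension $d$. If $T/(I(Y)+I(Z))$ has depth $\ge d$, then $Y\cup Z$ is ACM.
\end{lemma}

\begin{proof}
Apply the depth lemma to $0\to R_{Y\cup Z}\to R_Y\oplus R_Z\to T/(I(Y)+I(Z))\to0$.
\end{proof}

Let $G$ be a connected graph with $m\ge2$ vertices and edge set $E$. Number the vertices $1,\ldots,m$ so that each $u<m$ has a neighbor $u^+>u$; for instance, list them by decreasing distance from a fixed vertex. Write $w\preceq u$ if $u$ occurs in the sequence $w,w^+,w^{++},\ldots$

Apply Proposition \ref{prop:chains} to the set $\Sigma$ of all pairs $(e,w)$, where $w$ is an endpoint of the edge $e$. For each vertex $u$, let $\Sigma_u$ be the set of pairs $(e,w)\in\Sigma$ with $w\preceq u$, and define
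\[\Gamma_u=\bigcup_{\sigma\in\Sigma_u}\Gamma_u^\sigma,\qquad
Q_u=\Gamma_u\cup\bigcup_{w^+=u}\Gamma_w,\qquad
P_u=Q_u\cup\{p_e: u\in e\}.\]
The sets $\Gamma_u$ are nonempty and pairwise disjoint. Also, for $u\ne w$,
\begin{equation}\label{eq:adj}
P_u\cap P_w\ne\emptyset\quad\Longleftrightarrow\quad\{u,w\}\in E .
\end{equation}

The identity below plays for us the role that the convexity axiom plays for the connected layer families of \cite{EHRR}.

\begin{lemma}\label{lem:sum}
For each $u<m$ one has $I(Q_u)+I(Q_{u+1}\cup\ldots\cup Q_m)=I(\Gamma_u)$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ holds because $\Gamma_u\subseteq Q_u\cap Q_{u^+}$. For the converse, let $f\in I(\Gamma_u)_k$, and let $A$ be the union of the sets $\Gamma_i^\sigma$ with $\sigma\in\Sigma_u$ and $i\le u$. Note that $Q_u\subseteq A$.

If $k<v$, then $f$ vanishes on $A$ by (A), so $f\in I(Q_u)$.

If $k\ge v$, apply (C) to each $\Gamma_u^\sigma$ with $\sigma\in\Sigma_u$, and add the results. We get a form $t$ that agrees with $f$ on $A$ and vanishes on $\Omega\setminus A$. Thus $f-t\in I(Q_u)$. Suppose that $t$ is nonzero somewhere on $\Gamma_i$. Then $i<u$ and $\Sigma_i\cap\Sigma_u\ne\emptyset$. So $i$ and $u$ occur in a common sequence $w,w^+,\ldots$, which forces $i^+\le u$. But $\Gamma_i$ meets only $Q_i$ and $Q_{i^+}$. Hence $t$ vanishes on $Q_{u+1}\cup\ldots\cup Q_m$.
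\end{proof}

\begin{proposition}\label{prop:tree}
For every $d\ge1$, the arrangement $\bigcup_{u=1}^mJ_d(Q_u)\subseteq\PP^{5d+4}$ is ACM.
\end{proposition}

\begin{proof}
Set $Y_u=\bigcup_{w\ge u}J_d(Q_w)$. The join $Y_m$ is ACM. Let $u<m$, and assume that $Y_{u+1}$ is ACM. In each group of variables, the ideal $I(Y_{u+1})+I(J_d(Q_u))$ contains both $I(Q_{u+1}\cup\ldots\cup Q_m)$ and $I(Q_u)$, hence $I(\Gamma_u)$ by Lemma \ref{lem:sum}. So it contains $I(J_d(\Gamma_u))$. The opposite inclusion holds too, since $J_d(\Gamma_u)$ lies in both $Y_{u+1}$ and $J_d(Q_u)$. As $J_d(\Gamma_u)$ is ACM, Lemma \ref{lem:glue} shows that $Y_u$ is ACM.
\end{proof}

Distances in a union of joins are easy to bound from above.

\begin{lemma}\label{lem:walk}
Let $A_0,\ldots,A_\ell\subseteq\PP^4$ be finite sets, any two consecutive ones intersecting, and let $d\ge1$. Any component $\Lambda$ of $J_d(A_0)$ and any component $\Lambda'$ of $J_d(A_\ell)$ are at distance at most $\ell+2$ in the nerve complex of $\bigcup_iJ_d(A_i)$.
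\end{lemma}

\begin{proof}
Let $\bar\imath\in\{0,1\}$ denote the parity of $i$. Pick $z_i\in A_{i-1}\cap A_i$ for $1\le i\le\ell$. Let $z_0$ be the point of $\Lambda$ in position $0$, and let $z_{\ell+1}$ be the point of $\Lambda'$ in position $\overline{\ell+1}$. For $0\le i\le\ell$, pick a component $\Lambda_i$ of $J_d(A_i)$ with $z_i$ in position $\bar\imath$ and $z_{i+1}$ in position $\overline{i+1}$. Consecutive terms of the sequence $\Lambda,\Lambda_0,\ldots,\Lambda_\ell,\Lambda'$ meet.
\end{proof}

Proposition \ref{prop:tree} only sees the spanning tree with edges $\{u,u^+\}$. To prove our main result, we insert the remaining edges by means of the points $p_e$.

\begin{theorem}\label{thm:main}
For every connected graph $G$ there exist an ACM line arrangement $X\subseteq\PP^9$ and a surjection $\pi$ from the lines of $X$ to the vertices of $G$ such that, for all lines $L,L'$ of $X$,
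\[\dist_G(\pi L,\pi L')\ \le\ \dist_{G_X}(L,L')\ \le\ \dist_G(\pi L,\pi L')+2 .\]
\end{theorem}

\begin{proof}
If $G$ has one vertex, take one line. Otherwise, with the notation above, set
\[X=\bigcup_{u=1}^mP_u*P_u\ \subseteq\ \PP^9 .\]
Let $T=K[x_0,\ldots,x_4,y_0,\ldots,y_4]$. The ideal of any union of lines $p*q$ is bihomogeneous, and a bihomogeneous form $F$ vanishes on $p*q$ if and only if $F(p,q)=0$.

The arrangement $\bigcup_uQ_u*Q_u$ is ACM by Proposition \ref{prop:tree}. We obtain $X$ from it in two rounds. In the first round we add, one edge $e=\{u,w\}$ at a time, the cones $p_e*(Q_u\cup Q_w)$. The result is $\bigcup_uP_u*Q_u$. In the second round we add, one at a time, the cones $(P_u\cup P_w)*p_e$. We claim that each addition preserves the ACM property.

Consider a step of the first round. Let $Y$ be the current arrangement, and let $Z=p_e*Q$ be the new cone, where $Q=Q_u\cup Q_w$. Then $R_Z=K[s]\otimes_KR_Q$, where $s$ has bidegree $(1,0)$. Let us compute the image of $I(Y)$ in this ring.
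\begin{compactitem}
\item Let $F\in I(Y)$ have bidegree $(a,b)$ with $a<v$, and let $q\in Q$, say $q\in Q_u$. Since $Y\supseteq Q_u*Q_u$, the form $F(x,q)$ vanishes on $Q_u\supseteq\Gamma_u^{(e,u)}$. By (A) it vanishes at $p_e$. So $F$ maps to zero.
\item Let $f(x)$ be the form of degree $v$ given by (B) for the edge $e$. Every line of $Y$ has a point of $\Omega\setminus\{p_e\}$ in position $0$, so $f\in I(Y)$. Its image is a nonzero scalar multiple of $s^v$.
\end{compactitem}
It follows that
\[T/(I(Y)+I(Z))\ \cong\ K[s]/(s^v)\otimes_KR_Q .\]
This ring is a finite free $R_Q$-module, so it has depth $1$. By Lemma \ref{lem:glue}, $Y\cup Z$ is ACM.

For a step of the second round, use the same argument with $x$ and $y$ exchanged and with $Q=P_u\cup P_w$. It applies because the current arrangement contains $P_u*Q_u$ and $P_w*Q_w$, and none of its lines has $p_e$ in position $1$. This proves the claim, so $X$ is ACM.

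For each line $L$ of $X$, choose a vertex $\pi L=u$ with $L\subseteq P_u*P_u$. Do so in such a way that the lines of $\Gamma_u*\Gamma_u$ are sent to $u$; then $\pi$ is onto. If $L$ and $L'$ meet, then $P_{\pi L}\cap P_{\pi L'}\ne\emptyset$, so by \eqref{eq:adj} the vertices $\pi L$ and $\pi L'$ are equal or adjacent. This gives the first inequality. The second is Lemma \ref{lem:walk}, applied to the sets $P_u$ along a shortest path from $\pi L$ to $\pi L'$.
\end{proof}

\begin{corollary}\label{cor:nobound}
For every $c\ge8$ and $d\ge1$, the ACM subspace arrangements of codimension $c$ and dimension $d$ have dual graphs of unbounded diameter.
\end{corollary}

\begin{proof}
For $c=8$ and $d=1$, apply Theorem \ref{thm:main} to long paths. Linear embeddings raise the codimension, and cones raise the dimension. Both preserve the dual graph and the ACM property.
\end{proof}

\begin{example}[Points in a product of projective spaces]
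Call two points of $\PP^a\times\PP^b$ adjacent if they agree in one of the two factors. If an ACM finite subset of $\PP^1\times\PP^1$ contains $(p,q)$ and $(p',q')$, then it contains $(p,q')$ or $(p',q)$ \cite[Theorem 4.3]{GV}. So its adjacency graph has diameter at most $2$. In $\PP^4\times\PP^4$, the ACM sets $\bigcup_uP_u\times P_u$ have instead the large-scale shape of an arbitrary connected graph.
\end{example}

\subsection*{Nerve complexes of prescribed diameter}
The nerve complex of a cone is a simplex, so the proof of Corollary \ref{cor:nobound} gives no information on nerves when $d\ge2$. In that range connectedness is not the only restriction: over $\mathbb{C}$, the first homology of the nerve must also vanish, by a theorem of Katzman, Lyubeznik and Zhang \cite{KLZ}. The diameter, however, remains unrestricted.

\begin{theorem}\label{thm:nerve}
For all $d\ge1$ and $m\ge2$ there is an ACM arrangement of $d$-dimensional subspaces of $\PP^{5d+4}$ whose nerve complex has diameter exactly $m$. In particular, some ACM line arrangement in $\PP^9$ has a dual graph of diameter exactly $m$.
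\end{theorem}

\begin{proof}
Let $G$ be the path $1,\ldots,m$, with $u^+=u+1$. Then $Q_1=\Gamma_1$, and $Q_u=\Gamma_{u-1}\cup\Gamma_u$ for $u\ge2$. By Proposition \ref{prop:tree}, the arrangement $\bigcup_{u=2}^mJ_d(Q_u)$ is ACM. By Lemma \ref{lem:walk}, its nerve has diameter at most $(m-2)+2=m$.

Conversely, let $\Lambda_0,\ldots,\Lambda_\ell$ be a path in the nerve from a component of $J_d(\Gamma_1)$ to a component of $J_d(\Gamma_m)$. Let $z_i\in\PP^4$ be a point that $\Lambda_{i-1}$ and $\Lambda_i$ use in the same position. Then $z_1\in\Gamma_1$ and $z_\ell\in\Gamma_m$. The points $z_i$ and $z_{i+1}$ are both used by $\Lambda_i$, so they lie in a common set $\Gamma_{u-1}\cup\Gamma_u$. Hence $\ell\ge m$.
\end{proof}

Our method does not reach complete intersections. Indeed, let $X\subseteq\PP^9$ be a union of lines $p*q$, and choose minimal bihomogeneous generators of $I(X)$. Those involving only $x$ cut out a finite subset of $\PP^4$, so there are at least four of them, and the same holds for $y$. If there are only eight generators, then $X$ is a single join and has diameter at most $2$. Nor does the method give planar singularities, or equations of low degree. Between Corollary \ref{cor:nobound} and \cite[Question 1.7]{BDV} there remains the following:

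\begin{question}
Is the diameter of an arithmetically Gorenstein line arrangement in $\PP^n$ bounded by a function of $n$? Is the diameter of an ACM line arrangement in $\PP^3$ bounded by a constant?
\end{question}

\end{document}
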